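\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Classifying Spaces from Refinement Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SSE}{SSE}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\begin{document}
\maketitle

\begin{abstract}
Epperlein proved that a refinement structure on a groupoid makes the associated space of Markov partitions simply connected. We show that this space is always contractible. This gives classifying spaces, both for free and for proper actions, for the automorphism groups of subshifts of finite type over all finitely generated groups. We then extend the algebraic half of Wagoner's theorem. Over $\Z^d$ we describe the classifying spaces by matrix equations, and over any finitely presented group by a twisted form of the triangle equations.
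\end{abstract}

\section{Introduction}

Two subshifts of finite type over $\Z$ are conjugate precisely when their matrices are joined by a chain of factorizations $A=RS$, $B=SR$. This theorem of Williams \cite{Wi} does not say when two chains give the same conjugacy. Wagoner \cite{Wa87,Wa90} settled that question by assembling the factorizations of non-degenerate $\{0,1\}$-matrices into a CW-complex, see also \cite{BW}. His result has a topological and an algebraic half. Each component is a classifying space of an automorphism group, because its universal cover, the space of Markov partitions, is contractible. Each cell is described by finitely many matrix equations. These equations are what allows one to construct invariants, as in the work of Kim and Roush \cite{KR}.

Epperlein \cite{Ep} introduced refinement structures on groupoids in order to carry the construction over to other settings, among them subshifts of finite type over finitely generated groups. His main theorem \cite[Theorem 3.7]{Ep} says that such a structure makes the space of Markov partitions simply connected. He obtains contractibility if the generating set is countable and any two vertices joined by arrows in both directions are equivalent \cite[Theorem 8.1]{Ep}. The second condition holds in the classical case, but fails already over $\Z^2$ \cite[Remark 8.3]{Ep}. His matrix equations concern shifts over $\Z$ only.

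We prove that every refinement structure gives a contractible space, with no further hypothesis (Theorem \ref{thm:main}). So the topological half of Wagoner's theorem holds over every finitely generated group. The same argument applies to fixed point sets and yields a classifying space for proper actions (Theorem \ref{thm:proper}).

The algebraic half meets a new difficulty. Over $\Z^2$ one cannot decide whether a symbol occurs in some configuration \cite{Be}, so a complex given by checkable equations should admit inessential symbols and patterns. We construct two such complexes and show that their components are classifying spaces. The first is for $\Z^d$. It is defined by matrix products, and for $d=1$ it is Wagoner's complex with degenerate matrices allowed (Theorem \ref{thm:Zd}). The second uses Wagoner's equations twisted by a higher block functor. It works for some generating set if and only if the group is finitely presented (Theorem \ref{thm:fp}). Decompositions of multidimensional conjugacies into elementary moves were found by Johnson and Madden \cite{JM}, Aso \cite{As} and Schraudner \cite{Sc}. Our complexes supply, in addition to moves, a complete set of relations and all higher relations. Finally, we extend the comparison of degenerate and non-degenerate matrices in \cite{BoW} and \cite[Theorem 7.1]{Ep} from $\pi_0$ and $\pi_1$ to all homotopy groups (Theorem \ref{thm:deg}).

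Several ideas come from elsewhere. Refining along ever longer pieces of a loop is the argument of Badoian and Wagoner \cite{BW}, and our contraction is a version of it on a torus. Letting connected sets grow is also the classical way to contract a hyperspace \cite{Ke}. It is known that an everywhere defined semilattice operation kills homotopy groups \cite{Ta}, and much weaker operations suffice for finite digraphs and complexes \cite{La,Me}. Our operation is only partially defined. The pullbacks in the later sections are modelled on the state splittings in the usual proof of Williams' theorem \cite[Theorem 7.1.2]{LM}.

Section \ref{sec:classical} recalls the classical complex. Contractibility is proved in Section \ref{sec:contract} and applied to Markov shifts in Section \ref{sec:markov}. Section \ref{sec:families} develops a criterion which we apply to $\Z^d$ in Section \ref{sec:Zd} and to finitely presented groups in Section \ref{sec:fp}. Degenerate matrices are treated in Section \ref{sec:deg}. An approximation lemma is deferred to Appendix \ref{sec:approx}.

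\section{The Classical Complex}
\label{sec:classical}

We identify a $\Delta$-complex with its geometric realization and write $[n]=\{0,\dots,n\}$. For a strictly increasing map $\alpha:[m]\to[n]$, the corresponding face of an $n$-simplex $y$ is $\alpha^*y$.

Let $Q\subseteq\R_{\geq0}$ contain $0$ and $1$. An $n$-simplex of $\SSE_{\deg}(Q)$ consists of square matrices $A_0,\dots,A_n$ and matrices $R_{ij},S_{ij}$ for $i<j$, all over $Q$, such that
\begin{gather*}
A_i=R_{ij}S_{ij},\qquad A_j=S_{ij}R_{ij}\qquad(i<j),\\
R_{ij}R_{jk}=R_{ik},\qquad R_{jk}S_{ik}=S_{ij},\qquad S_{ik}R_{ij}=S_{jk}\qquad(i<j<k).
\end{gather*}
The simplices in which no matrix has a zero row or column form the subcomplex $\SSE(Q)$. The components containing $A$ are denoted by $\SSE_{\deg}(Q,A)$ and $\SSE(Q,A)$. Wagoner's theorem says that $\SSE(\{0,1\},A)$ is a classifying space for the automorphism group of the vertex shift of $A$.

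These equations have a periodic form, familiar from the cyclic nerve of a category; see \cite{Wa99} for the relation with cyclic homology. Order $\Lambda_n:=\Z\times[n]$ lexicographically and put $\tau(k,i):=(k+1,i)$. We call $i$ the \emph{index} of $(k,i)$ and abbreviate $(0,i)$ to $i$. Set $A_{i,j}=R_{ij}$, $A_{j,\tau i}=S_{ij}$ and $A_{i,\tau i}=A_i$, and extend by $A_{\tau a,\tau b}=A_{a,b}$. The five equations become
\begin{equation}\label{eq:periodic}
A_{a,c}=A_{a,b}A_{b,c}\qquad\text{for }a<b<c\leq\tau a.
\end{equation}
Over $\{0,1\}$ a simplex is thus a Markov shift on the finer lattice $\Lambda_n$, in which the symbols at the sites of any one index determine all others. This is the description we will generalize.

A map $\Lambda_m\to\Lambda_n$ is \emph{periodic} if it is non-decreasing and commutes with $\tau$. Every non-decreasing map $[m]\to[n]$ extends to a periodic map, which we denote by the same letter.

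\section{Contractibility}
\label{sec:contract}

A \emph{digraph} is a set $V$ with a reflexive relation $\to$. Let $P(V)$ be the $\Delta$-complex whose $n$-simplices are the tuples $(v_0,\dots,v_n)$ with $v_i\to v_j$ for $i<j$. Repeating entries makes it a simplicial set, whose realization we denote by $\bar P(V)$. The natural map $P(V)\to\bar P(V)$ is a homotopy equivalence \cite[Proposition 2.1]{RS}.

Let $\Gamma$ be a groupoid and let $H$ be a set of morphisms which contains the identities and generates $\Gamma$. An $n$-simplex of $\NN(\Gamma,H)$ consists of objects $X_0,\dots,X_n$ and morphisms $\varphi_{ij}:X_i\to X_j$ in $H$, for $i<j$, with $\varphi_{jk}\circ\varphi_{ij}=\varphi_{ik}$. For an object $X$ let $V_X$ be the digraph of all morphisms with source $X$, where $\varphi\to\psi$ means $\psi\circ\varphi^{-1}\in H$. Put $\PP(\Gamma,H,X):=P(V_X)$. The group $\Aut(X)$ acts freely on this complex by precomposition, and the quotient is the component of $X$ in $\NN(\Gamma,H)$.

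\begin{defn}[{\cite[Definition 3.5]{Ep}}]\label{def:structure}
A \emph{refinement structure} for $(\Gamma,H)$ consists of an equivalence relation $\cong$ on morphisms, a collection of \emph{admissible} tuples of morphisms with a common source, and for each admissible tuple a morphism $\delta(\varphi_1,\dots,\varphi_n)$ with that source. The following are required.
\begin{enumerate}[(a)]
\item If $\varphi\cong\varphi'$, $\psi\cong\psi'$ and $\varphi\to\psi$, then $\varphi'\to\psi'$.
\item Every $1$-tuple is admissible, and $\delta(\varphi)\cong\varphi$.
\item Permuting the entries of a tuple or repeating an entry changes neither admissibility nor the class of its image under $\delta$.
\item Let $t_1,\dots,t_k$ be admissible tuples of the same length. Then $(\delta(t_1),\dots,\delta(t_k))$ is admissible if and only if the concatenation $t_1\cdots t_k$ is, and in this case their images under $\delta$ are equivalent.
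\item If $\varphi_1\leftarrow\varphi_2\to\varphi_3$ or $\varphi_1\to\varphi_2\leftarrow\varphi_3$, then $(\varphi_1,\varphi_2,\varphi_3)$ is admissible.
\item If $\varphi_1\to\psi_1$ and $\varphi_2\to\psi_2$, then $\delta(\varphi_1,\varphi_2)\to\delta(\psi_1,\psi_2)$ whenever both sides are defined.
\end{enumerate}
\end{defn}

In \cite{Ep} the arguments and values of $\delta$ are nominally elements of $H$. The axioms and proofs there use arbitrary morphisms with a common source, and we have stated the definition accordingly.

\begin{thm}\label{thm:main}
If $(\Gamma,H)$ has a refinement structure, then $\PP(\Gamma,H,X)$ is contractible for every object $X$. Hence the component of $X$ in $\NN(\Gamma,H)$ is a classifying space of $\Aut(X)$.
\end{thm}

The proof uses only one consequence of the axioms. A \emph{walk} in a digraph is a sequence $(a_1,\dots,a_k)$, $k\geq1$, such that $a_i\to a_{i+1}$ or $a_i\leftarrow a_{i+1}$ for each $i<k$. A finite set of vertices is \emph{connected} if it is the set of entries of a walk.

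\begin{defn}
A \emph{refinement map} on a digraph assigns a vertex $\delta(C)$ to every finite connected set $C$, such that $\delta(\{v\})=v$ and
\[\delta(\{a_1,\dots,a_k\})\to\delta(\{b_1,\dots,b_k\})\]
for any two walks with $a_i\to b_i$ for all $i$.
\end{defn}

\begin{lem}\label{lem:walks}
In a refinement structure every walk in $V_X$ is admissible, and $\delta$ induces a refinement map on $V_X$.
\end{lem}
\begin{proof}
By (c), admissibility and the class of $\delta$ depend only on the set of entries of a tuple. We use this and (a) without mention. We first claim the following.
\begin{itemize}
\item[$(*)$] If all initial segments of $(a_1,\dots,a_k)$ and of $(b_1,\dots,b_k)$ are admissible and $a_i\to b_i$ for all $i$, then $\delta(a_1,\dots,a_k)\to\delta(b_1,\dots,b_k)$.
\end{itemize}
For $k=1$ this follows from (b). For $k>1$, by (d), the pair
\[\bigl(\delta(a_1,\dots,a_{k-1}),\,\delta(a_k,\dots,a_k)\bigr)\]
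is admissible and its image under $\delta$ is equivalent to $\delta(a_1,\dots,a_k)$. The same holds for the $b_i$, so $(*)$ follows from (f) by induction.

Walks of length one are admissible by (b). For length two apply (e) to $(a_1,a_1,a_2)$. Assume that walks of length at most $k$ are admissible, where $k\geq2$, and let $(a_1,\dots,a_{k+1})$ be a walk. Using $k$ arguments each time, put
\[L=\delta(a_1,a_2,\dots,a_k),\quad M=\delta(a_2,a_2,\dots,a_k),\quad R=\delta(a_2,\dots,a_k,a_{k+1}).\]
The axioms are invariant under reversing all arrows, so we may assume $a_1\to a_2$. Then $L\to M$ by $(*)$.

If $a_{k+1}\to a_k$, then $(*)$ gives $R\to\delta(a_2,\dots,a_k,a_k)\cong M$, so $L\to M\leftarrow R$. If $a_k\to a_{k+1}$, apply $(*)$ to $(a_1,a_2,\dots,a_k,a_k)$ and $(a_2,a_2,\dots,a_k,a_{k+1})$. This is allowed, since each initial segment has the same entries as a walk of length at most $k$. We obtain $M\leftarrow L\to R$. In both cases $(L,M,R)$ is admissible by (e). Hence $(a_1,\dots,a_{k+1})$ is admissible by (d).

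Now define $\delta(C)$ using any enumeration of $C$ if $|C|>1$, and put $\delta(\{v\})=v$. By $(*)$ and (b) this is a refinement map.
\end{proof}

The digraph $V_X$ is connected because $H$ generates $\Gamma$. So Theorem \ref{thm:main} follows from the next result.

\begin{thm}\label{thm:digraph}
If a non-empty connected digraph $V$ has a refinement map, then $P(V)$ is contractible.
\end{thm}
\begin{proof}
Let $Z$ be the digraph on $\Z$ whose arrows are the loops and $2k\to2k\pm1$. Define arrows in $Z^n$ coordinatewise. Then $\bar P(Z^n)$ is the product triangulation of $\R^n$, so an arrow preserving map $f:Z^n\to V$ induces a continuous map $|f|:\R^n\to\bar P(V)$.

We show that every map from an $n$-torus to $\bar P(V)$ is null-homotopic. By Lemma \ref{lem:approx} we may assume that the torus is $\R^n/N\Z^n$ with $N$ even, and that the map is $|f|$ for an $N\Z^n$-invariant $f$. For $a,b\in Z^n$ let $\langle a,b\rangle$ be the set of all $z$ such that $z_i$ lies weakly between $a_i$ and $b_i$ for each $i$. This set is connected, so we can define
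\[F:Z^n\times Z^n\to V,\qquad F(a,b):=\delta\bigl(f(\langle a,b\rangle)\bigr).\]

We claim that $F$ preserves arrows. Let $a\to a'$ and $b\to b'$. List the arrows of $Z$, written as pairs, in the order
\[\dots,(0,0),(0,1),(1,1),(2,1),(2,2),(2,3),\dots\]
At each step exactly one entry increases by one. Let $E_i$ be the segment of this list between $(a_i,a_i')$ and $(b_i,b_i')$. Its first entries fill the interval between $a_i$ and $b_i$, and its second entries fill the interval between $a'_i$ and $b'_i$. Run through all of $E_1\times\dots\times E_n$, moving one step in one factor at a time. This produces walks $(z^t)_t$ and $(w^t)_t$ in $Z^n$ with $z^t\to w^t$, whose sets of entries are $\langle a,b\rangle$ and $\langle a',b'\rangle$. Applying $f$ and then $\delta$ gives $F(a,b)\to F(a',b')$.

Now consider
\[h_t(x):=|F|\bigl(x,\,x+(t,\dots,t)\bigr),\qquad 0\leq t\leq N+2.\]
The map $F$ is invariant under translating both arguments by the same element of $N\Z^n$, so $h_t$ is a homotopy of maps on the torus. From $F(a,a)=f(a)$ we get $h_0=|f|$. For $t=N+2$, every vertex $(a,b)$ of a simplex containing $(x,x+(t,\dots,t))$ satisfies $b_i-a_i\geq N$ for all $i$. Hence $F(a,b)=\delta(f(Z^n))$, and $h_{N+2}$ is constant.

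The case $n=1$ shows that $\bar P(V)$ is simply connected. Suppose that it is $(n-1)$-connected, $n\geq2$, and let $g:S^n\to\bar P(V)$ be continuous. The composition of $g$ with a degree one map from the $n$-torus to $S^n$ is null-homotopic. So $g$ vanishes on $H_n(S^n)$, and $g$ is null-homotopic by the Hurewicz theorem. Thus all homotopy groups vanish, and Whitehead's theorem finishes the proof.
\end{proof}

\section{Automorphism Groups of Markov Shifts}
\label{sec:markov}

Let $\CG$ be a group with a finite generating set $S$ containing the identity $e$. It acts on configurations by $\sigma_g(x)_h=x_{g^{-1}h}$. An \emph{$S$-Markov shift} is a subshift over an alphabet $\{1,\dots,k\}$ defined by allowed patterns of shape $S$. Every subshift of finite type is conjugate to one. A conjugacy $\varphi$ is \emph{elementary} if $x|_S$ determines $\varphi(x)_e$ and $\varphi(x)|_{S^{-1}}$ determines $x_e$.

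Fix an $S$-Markov shift $X$. Let $\Gamma_X$ be the groupoid of conjugacies between $S$-Markov shifts conjugate to $X$, and let $H_X$ be the set of elementary ones. By \cite[Theorem 4.6]{Ep}, $H_X$ generates $\Gamma_X$. By \cite[Lemma 4.2]{Ep} there is a refinement structure in which $\cong$ is equality up to renaming symbols, and $\delta(\varphi_1,\dots,\varphi_n)$ is the map $x\mapsto(\varphi_1(x),\dots,\varphi_n(x))$ whenever its image is $S$-Markov. Theorem \ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:markov}
For every $S$-Markov shift $X$, the space $\PP(\Gamma_X,H_X,X)$ is contractible and $\NN(\Gamma_X,H_X)$ is a classifying space of $\Aut(X)$.
\end{cor}

A vertex $\varphi\in V_X$ partitions $X$ according to the value of $\varphi(x)_e$. Let $M_X$ be the set of these \emph{Markov partitions}. The relation $\varphi\to\psi$ depends only on the two partitions, so $M_X$ is a connected digraph on which $\Aut(X)$ acts.

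\begin{thm}\label{thm:proper}
The space $\bar P(M_X)$ is a classifying space for proper actions of $\Aut(X)$. That is, all stabilizers are finite, and every finite subgroup has a contractible fixed point set.
\end{thm}
\begin{proof}
An automorphism preserving each piece of a Markov partition is the identity, so stabilizers are finite. By Lemma \ref{lem:walks}, taking common refinements is a refinement map $\delta$ on $M_X$, and it is equivariant. Let $K\leq\Aut(X)$ be finite. Its fixed point set is $\bar P(M_X^K)$, and $\delta$ restricts to a refinement map on $M_X^K$. By Theorem \ref{thm:digraph} it suffices to show that $M_X^K$ is non-empty and connected.

If $C$ is a finite connected set containing a $K$-orbit, then $KC$ is connected and $\delta(KC)$ is fixed. Next let $(a_1,\dots,a_m)$ be a walk in $M_X$ with fixed endpoints. Each set $C_j=K\{a_1,\dots,a_j\}$ is connected, since $a_1$ is fixed. Take a walk through $C_j$ and, for each $k\in K$, replace an occurrence of $ka_j$ by $ka_j,ka_j,ka_j$. Making the same replacements with $ka_j,ka_{j+1},ka_j$ gives a walk through $C_{j+1}$. The entries of one of these two walks have arrows to the corresponding entries of the other. So $\delta(C_j)$ and $\delta(C_{j+1})$ are adjacent. Thus $a_1$ is connected to $\delta(C_m)$ in $M_X^K$, and by symmetry so is $a_m$.
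\end{proof}

\section{Families of Presentations}
\label{sec:families}

In the next two sections we consider $\Delta$-complexes $W$ of the following kind. Every simplex $A$ presents a subshift of finite type $X_A$ over $\CG$, and passing to faces induces conjugacies $X_A\to X_{\alpha^*A}$, compatibly with composition. Fix a subshift of finite type $X$. A \emph{marking} of $A$ is a conjugacy $X\to X_A$. The marked simplices form a $\Delta$-complex $\widetilde W_X$ on which $\Aut(X)$ acts freely. The quotient is the subcomplex $W_X$ of all simplices presenting a shift conjugate to $X$.

\begin{defn}
The complex $W$ \emph{classifies} the subshifts of finite type over $\CG$ if $\widetilde W_X$ is contractible for each such subshift $X$.
\end{defn}

In this case the components of $W$ correspond to the conjugacy classes. Every conjugacy between the shifts of two vertices is induced by an edge path, unique up to homotopy, and $W_X$ is a classifying space of $\Aut(X)$.

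A \emph{family} over a finite $\Delta$-complex $Y$ is a map of $\Delta$-complexes $F:Y\to\widetilde W_X$, written $y\mapsto F_y$. To prove contractibility it suffices to show, for every finite $Y$, that there is a null-homotopic family and that any two families are homotopic. We will make the families into a category and use the next lemma. In it, $F^{(k)}$ plays the role of a higher block presentation.

\begin{lem}\label{lem:criterion}
Consider a category with pullbacks and an equivalence relation $\sim$ on its objects, under which isomorphic objects are equivalent. Suppose that every object $F$ comes with morphisms $\eps_k:F^{(k)}\to F$, $k\geq0$, such that:
\begin{enumerate}[(i)]
\item $G\sim G\times_FF^{(k)}$ for every morphism $G\to F$ and every $k$;
\item for all $F,G$ there is a morphism $F^{(k)}\to G$ for some $k$;
\item for every morphism $G\to F$, some $\eps_k$ factors through it.
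\end{enumerate}
Then any two objects are equivalent.
\end{lem}
\begin{proof}
Applying (i) to the identity gives $F\sim F^{(k)}$. Let $f:G\to F$ be a morphism. By (iii) the projection $G\times_FF^{(k)}\to F^{(k)}$ has a section for some $k$. If $f$ is a monomorphism, so is this projection. It is then an isomorphism, and $G\sim F$ by (i).

For arbitrary $f$ the section is a monomorphism. By the case just treated, $F^{(k)}\sim G\times_FF^{(k)}$, so again $G\sim F$. Now apply (ii).
\end{proof}

Condition (i) will come from Theorem \ref{thm:digraph}. Put $\Lambda_n^+:=\Z_{\geq0}\times[n]$ and
\begin{gather*}
D_n:=\{(a,b,c)\in\Lambda_n^3\mid a\leq b\leq c\},\qquad
D_n^+:=\{(b,c)\in(\Lambda_n^+)^2\mid b\leq c\},\\
D'_n:=[n]\times\{0,1\}.
\end{gather*}
In $D_n$ and $D_n^+$ let $v\to w$ mean $v\leq w\leq\tau v$, and in $D_n'$ let it mean $v\leq w$, always coordinatewise. Replacing one coordinate by its successor gives an arrow, and any two vertices reach a common upper bound by such steps. The coordinatewise maximum is a refinement map. Hence $P(D_n)$, $P(D_n^+)$ and $P(D_n')$ are contractible.

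An $m$-simplex of $P(D_n)$ is the same as a triple $l\leq u\leq r$ of periodic maps $\Lambda_m\to\Lambda_n$. Likewise an $m$-simplex of $P(D_n^+)$ is a pair $u\leq r$ of periodic maps $\Lambda^+_m\to\Lambda^+_n$.

Let $(C_n)$ be one of the three sequences $P(D_n)$, $P(D_n^+)$, $P(D_n')$. A strictly increasing $\alpha:[m]\to[n]$ induces $\alpha_*:C_m\to C_n$. A sequence of $n$-simplices $c_n$ of $C_n$ is \emph{coherent} if $\alpha^*c_n=\alpha_*c_m$ for all $\alpha$. Examples in the three cases are $(\tau^{-k},\id,\tau^k)$, $(\id,\tau^k)$, and $(\id,0)$ or $(\id,1)$.

\begin{lem}\label{lem:carrier}
Let $Y$ and $W$ be $\Delta$-complexes. Suppose that for every $n$-simplex $y$ of $Y$ we have a map of $\Delta$-complexes $h_y:C_n\to W$, and that $h_{\alpha^*y}=h_y\circ\alpha_*$. Then for coherent sequences $(c_n)$ and $(c_n')$ the maps $y\mapsto h_y(c_n)$ and $y\mapsto h_y(c_n')$ are homotopic. The homotopy keeps each $y$ inside the image of $h_y$.
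\end{lem}
\begin{proof}
We construct inductively homotopies $\Theta_n:\Delta^n\times[0,1]\to C_n$ from $c_n$ to $c_n'$ whose restriction to each face $\alpha$ is $\alpha_*\circ\Theta_m$. These conditions prescribe $\Theta_n$ consistently on the boundary of $\Delta^n\times[0,1]$, and it extends because $C_n$ is contractible. The maps $h_y\circ\Theta_n$ fit together to the required homotopy.
\end{proof}

\section{Matrix Equations over $\Z^d$}
\label{sec:Zd}

Fix $d\geq1$. The group $\Z^d$ acts on $\Lambda_n^d$ by translations. Periodic maps, including $\tau$, are applied to all coordinates at once. For $a\leq b$ in $\Lambda_n^d$ the \emph{box} $I=[a,b]$ is the product of the intervals $[a_i,b_i]$. It is \emph{small} if $b\leq\tau a$. Its \emph{faces} arise by replacing some intervals by one of their endpoints, and its \emph{corners} are the faces that are points.

If $a_i<c<b_i$, replacing $[a_i,b_i]$ by $[a_i,c]$, $[c,b_i]$ and $\{c\}$ gives boxes $I'$, $I''$ and $J$. We call this a \emph{cut} of $I$. A box without cuts is \emph{minimal}. A minimal box is small and all its points are corners.

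\begin{defn}
An $n$-simplex $A$ of $\SSE^d$ consists of alphabets $K_p=\{1,\dots,k_p\}$ with $k_p\geq0$, for $p\in\Lambda_n^d$, and of arrays
\[A_I:\prod_{p\text{ corner of }I}K_p\to\{0,1\}\]
for the small boxes $I$. These data are translation invariant and satisfy the following.
\begin{enumerate}[(M1)]
\item $A_{\{p\}}=1$, and $A_I(x)\leq A_J(x|_J)$ for every face $J$ of $I$.
\item For every cut of a small box $I$,
\[A_I(x)=\sum_zA_{I'}(x|_{I'},z)\,A_{I''}(z,x|_{I''}),\]
where $z$ runs over the labelings of the corners of $J$ and the sum is taken in $\Z$.
\end{enumerate}
Faces are given by $(\alpha^*A)_{[a,b]}=A_{[\alpha a,\alpha b]}$. The shift $X_A$ consists of the labelings of $\Lambda_n^d$ on which all arrays $A_I$ take the value $1$.
\end{defn}

Equation (M2) is an ordinary matrix product, and up to translation there are finitely many conditions. For $d=1$ they reduce to \eqref{eq:periodic}, so apart from empty matrices $\SSE^1=\SSE_{\deg}(\{0,1\})$. The shift of a vertex is the $\{0,1\}^d$-Markov shift whose allowed patterns are given by the array of the unit cube. Every such shift occurs, since we may take all other arrays to be constantly $1$.

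\begin{exam}
For $d=2$ a vertex consists of transition matrices $A^h,A^v$ for the two directions and a matrix $A^\square$ of allowed $2\times2$ patterns, indexed by their left and right columns. An edge that changes only the horizontal direction is a pair of elementary strong shift equivalences
\[A^h=RS,\quad B^h=SR,\qquad A^\square=\hat R\hat S,\quad B^\square=\hat S\hat R.\]
Here $\hat R\leq R\otimes R$ and $\hat S\leq S\otimes S$, and $\hat R,\hat S$ vanish on vertical pairs forbidden by $A^v$ or $B^v$.
\end{exam}

\begin{thm}\label{thm:Zd}
The complex $\SSE^d$ classifies the subshifts of finite type over $\Z^d$.
\end{thm}

For the proof we first translate arrays into patterns. A \emph{pattern system} on $\Lambda_n^d$ consists of finite sets $A[I]$ for all boxes $I$, with mutually compatible restriction maps and translation bijections, such that:
\begin{enumerate}[(P1)]
\item for every cut, the map $A[I]\to A[I']\times_{A[J]}A[I'']$ is bijective;
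\item for small $I$, an element of $A[I]$ is determined by its restrictions to the corners.
\end{enumerate}
By repeated cutting, $A[I]$ is identified with the set of labelings $(x_p)_{p\in I}$, $x_p\in A[p]$, whose restriction to each minimal box $J\subseteq I$ lies in $A[J]$.

\begin{lem}\label{lem:patterns}
The $n$-simplices of $\SSE^d$ correspond to the pattern systems on $\Lambda_n^d$ whose alphabets $A[p]$ are numbered in a translation invariant way. The face $\alpha^*A$ corresponds to the system $[a,b]\mapsto A[\alpha a,\alpha b]$.
\end{lem}
\begin{proof}
Given a simplex, let $A[I]$ be the set of labelings of $I$ on which $A_J=1$ for all minimal $J\subseteq I$. For a cut, each minimal box in $I$ lies in $I'$ or in $I''$. This gives (P1).

We claim that for small $I$ the number of elements of $A[I]$ with corner labels $x$ is $A_I(x)$, which implies (P2). For minimal $I$ this follows from (M1). Otherwise choose a cut and use induction on the number of points. Elements of $A[J]$ are determined by their corners. So by (P1) the number in question is the right hand side of (M2).

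Conversely, given a pattern system, define $A_I(x)$ as this number. It is $0$ or $1$ by (P2). Restriction gives (M1), and the same count gives (M2). The two constructions are mutually inverse, since a pattern system is determined by its minimal boxes. Finally, $[a,b]\mapsto A[\alpha a,\alpha b]$ is a pattern system with the arrays of $\alpha^*A$.
\end{proof}

We have $X_A=\varprojlim_IA[I]$, so the lemma shows that the restriction $X_A\to X_{\alpha^*A}$ is a conjugacy. We are therefore in the setting of Section \ref{sec:families}. A \emph{morphism} of pattern systems is a collection of maps $B[I]\to A[I]$ commuting with restrictions and translations. Boxwise pullbacks of pattern systems again satisfy (P1) and (P2).

\begin{lem}\label{lem:windows}
Let $A$ be a pattern system on $\Lambda_n^d$ and let $l\leq r$ be periodic maps $\Lambda_m\to\Lambda_n$. Then $A^{l,r}[a,b]:=A[l(a),r(b)]$ is a pattern system on $\Lambda_m^d$, with the same inverse limit.
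\end{lem}
\begin{proof}
Cut $[a,b]$ at $c$ in direction $i$. The interval $[l(a_i),r(b_i)]$ is the union of $[l(a_i),r(c)]$ and $[l(c),r(b_i)]$, which meet in the non-empty interval $[l(c),r(c)]$. Every minimal box in $[l(a),r(b)]$ thus lies in one of the two parts. This proves (P1).

Let $[a,b]$ be small and $x\in A[l(a),r(b)]$. The restrictions to the corners of $[a,b]$ give the values of $x$ on $U_1\times\dots\times U_d$, where
\[U_i=[l(a_i),r(a_i)]\cup[l(b_i),r(b_i)].\]
Let $p\in[l(a),r(b)]$. If $p_i\notin U_i$, then $r(a_i)<p_i<l(b_i)\leq\tau l(a_i)\leq\tau r(a_i)$. Form the box with sides $[r(a_i),l(b_i)]$ for these $i$ and $\{p_i\}$ for the others. It is small, it contains $p$, and its corners lie in $U_1\times\dots\times U_d$. So $x_p$ is determined, which proves (P2). The last assertion holds because the boxes $[l(a),r(b)]$ are cofinal.
\end{proof}

We will also use two standard consequences of compactness. Let $X$ be the limit of an inverse sequence of finite sets $L_k$.
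\begin{enumerate}[(C1)]
\item Every continuous map from $X$ to a finite set factors through some $L_k$.
\item For every $k$ there is $k'\geq k$ such that $L_{k'}$ and $X$ have the same image in $L_k$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:Zd}]
Fix $X$ and a finite $\Delta$-complex $Y$. Choose a marked vertex $A$ and send each $n$-simplex of $Y$ to $A^{\pi,\pi}$, where $\pi:\Lambda_n\to\Lambda_0$ forgets the index. This family factors through the contractible complex $P(\{*\})$, so it is null-homotopic.

A morphism of families $G\to F$ is a collection of morphisms $G_y\to F_y$ compatible with faces and markings. Put $F^{(k)}_y:=F_y^{\tau^{-k},\tau^k}$ and let $\eps_k$ be restriction. Pullbacks are formed boxwise. They inherit markings, because pullbacks commute with inverse limits.

For these constructions to be families, their alphabets must be numbered compatibly with translations and faces. We do this as follows. Restrict an element of $F_y[I]$ to those points of $I$ whose coordinates use only indices occurring in the corners of $I$. This loses no information, by Lemma \ref{lem:patterns}. Order the points lexicographically, and then order the restricted labelings lexicographically. The resulting order on $F_y[I]$ is preserved by translations and by passage to faces. Pullbacks get the lexicographic order of pairs.

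We check the assumptions of Lemma \ref{lem:criterion}, with $\sim$ being homotopy.

\emph{Isomorphisms.} Let $G\to F$ be an isomorphism. A simplex of $P(D'_n)$ is a pair of non-decreasing maps $u:[m]\to[n]$ and $\eta:[m]\to\{0,1\}$. Let $h_y(u,\eta)$ be $G_y^{u,u}$ with the following numbering. If $p_1$ has index $i$, number the alphabet at $p$ as in $G_y$ when $\eta(i)=0$, and as in $F_y$ when $\eta(i)=1$. Lemma \ref{lem:carrier} gives $G\sim F$.

\emph{Condition (i).} For a morphism $G\to F$ define maps on $P(D_n)$ by
\[h_y(l,u,r):=G_y^{u,u}\times_{F_y^{u,u}}F_y^{l,r}.\]
By Lemma \ref{lem:windows} this is a marked simplex. Its face along $\beta$ is $h_y(l\beta,u\beta,r\beta)$, and $h_{\alpha^*y}(l,u,r)=h_y(\alpha l,\alpha u,\alpha r)$, by Lemma \ref{lem:patterns} and our choice of numbering. The coherent sequences $(\id,\id,\id)$ and $(\tau^{-k},\id,\tau^k)$ give $G$ and $G\times_FF^{(k)}$. These are homotopic by Lemma \ref{lem:carrier}.

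\emph{Condition (ii).} For every $y$ and $I$ the marking identifies $X$ with $\varprojlim_kF_y^{(k)}[I]$. Call a pair $(y,p)$, with $y$ an $n$-simplex and $p\in\Lambda_n^d$, \emph{full} if every index in $[n]$ occurs in $p$. Every pair has the form $(y,\alpha q)$ for a unique $\alpha$ such that $(\alpha^*y,q)$ is full. Up to translation there are finitely many full pairs. By (C1) we can choose one $k$ and, for representatives of these pairs, maps $F_y^{(k)}[p]\to G_y[p]$ commuting with the maps from $X$. They extend uniquely to all pairs, compatibly with translations and faces.

For each box $I$ these maps of alphabets send the image of $X$ in $F_y^{(k)}[I]$ into $G_y[I]$. By (C2) there is $k'$ such that $F_y^{(k')}[I]$ restricts into that image for all $y$ and all minimal $I$. Composing with restriction therefore gives a morphism $F^{(k')}\to G$.

\emph{Condition (iii).} Given $G\to F$, choose $F^{(k)}\to G$ by (ii). The composition $F^{(k)}\to F$ agrees with $\eps_k$ on the image of $X$ in each alphabet. By (C2) the two agree after composition with $F^{(k')}\to F^{(k)}$ for large $k'$. So $\eps_{k'}$ factors through $G$.

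By Lemma \ref{lem:criterion} every family is homotopic to the null-homotopic one.
\end{proof}

\begin{cor}
For every non-empty $\{0,1\}^d$-Markov shift $X$, the assignment $A\mapsto X_A$ on vertices extends to a homotopy equivalence $\SSE^d_X\to\NN(\Gamma_X,H_X)$.
\end{cor}
\begin{proof}
Let $i<j$ be vertices of a simplex. The small box $[i,\tau i]^d$ contains $(j,\dots,j)$, and the small box $[\tau^{-1}j,j]^d$ contains $(i,\dots,i)$. By (P2) the induced conjugacy from the shift of vertex $i$ to that of vertex $j$ is elementary. This defines the map. It lifts to an equivariant map between two free $\Aut(X)$-complexes, which are contractible by Theorem \ref{thm:Zd} and Corollary \ref{cor:markov}.
\end{proof}

\section{Finitely Presented Groups}
\label{sec:fp}

Let $S$ be a finite symmetric generating set of $\CG$ containing $e$. Let $\hat\CG$ be the group generated by $S$ subject to $e=1$ and to those equations $ac=sb$, with $a,b,c,s\in S$, that hold in $\CG$. We say that $S$ \emph{presents} $\CG$ if $\hat\CG\to\CG$ is an isomorphism. Such a set exists if and only if $\CG$ is finitely presented, in which case any sufficiently large ball will do.

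An \emph{$S$-graph} $A$ is a set $K$ of vertices with relations $A_s\subseteq K^2$ for $s\in S$, such that $A_e$ is equality and $A_{s^{-1}}$ is the transpose of $A_s$. Homomorphisms are maps preserving each relation. A finite $S$-graph presents the shift
\[X_A:=\{x\in K^\CG\mid(x_g,x_{gs})\in A_s\text{ for all }g\in\CG,\ s\in S\}.\]
Every subshift of finite type is conjugate to one of these. As vertices one takes its patterns on a large ball, and as relations one takes agreement on overlaps.

Define the \emph{higher block graph} $TA$ as follows. For $p,q\in K^S$ write $p\sim_sq$ if
\[(p_a,q_b)\in A_c\quad\text{for all }a,b,c\in S\text{ with }ac=sb.\]
The vertices of $TA$ are the $p$ with $p\sim_ep$, and its relations are the $\sim_s$. Then $T$ is a functor on $S$-graphs. It preserves pullbacks and inverse limits, since relations in these are defined coordinatewise. The map $\eps_A(p):=p_e$ is a natural homomorphism $TA\to A$. Taking $a=s$ and $b=c=e$ shows that
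\begin{equation}\label{eq:overlap}
p\sim_sq\quad\text{implies}\quad p_s=q_e.
\end{equation}
Hence $\eps_A$ induces a conjugacy $X_{TA}\to X_A$, with inverse $x\mapsto((x_{gs})_{s})_{g}$. A vertex $(p^s)_s$ of $T^2A$ satisfies $p^e\sim_sp^s$, so \eqref{eq:overlap} also gives
\begin{equation}\label{eq:pointed}
T\eps_A=\eps_{TA}.
\end{equation}

\begin{defn}
An $n$-simplex of $\CW(\CG,S)$ consists of $S$-graphs $A_0,\dots,A_n$ on vertex sets of the form $\{1,\dots,k\}$, $k\geq0$, and homomorphisms $R_{ij}:A_j\to A_i$ and $R'_{ij}:TA_i\to A_j$ for $i<j$, such that
\begin{gather*}
\eps_{A_i}=R_{ij}\circ R'_{ij},\qquad\eps_{A_j}=R'_{ij}\circ TR_{ij}\qquad(i<j),\\
R_{ij}\circ R_{jk}=R_{ik},\quad R_{jk}\circ R'_{ik}=R'_{ij},\quad R'_{ik}\circ TR_{ij}=R'_{jk}\qquad(i<j<k).
\end{gather*}
\end{defn}

These are the equations of Section \ref{sec:classical}, twisted by $T$. The first one shows that $R_{ij}$ induces a surjection of shifts and the second that it induces an injection. So the shifts $X_{A_i}$ of a simplex are canonically identified, and we are again in the setting of Section \ref{sec:families}.

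\begin{thm}\label{thm:fp}
The complex $\CW(\CG,S)$ classifies the subshifts of finite type over $\CG$ if and only if $S$ presents $\CG$.
\end{thm}

The presentation enters through the following lemma. We regard a subshift as an $S$-graph in which $x$ is $s$-related only to $\sigma_{s^{-1}}(x)$.

\begin{lem}\label{lem:limit}
Suppose that $S$ presents $\CG$ and let $A$ be a finite $S$-graph. The maps $X_A\cong X_{T^kA}\to T^kA$, $x\mapsto x_e$, identify $X_A$ with $L:=\varprojlim_kT^kA$, as a space and as an $S$-graph.
\end{lem}
\begin{proof}
Since $T$ preserves inverse limits, \eqref{eq:pointed} shows that $\eps_L:TL\to L$ is an isomorphism. Let $p^v:=\eps_L^{-1}(v)$ and put $v\cdot s:=p^v_s$. Then $v\cdot e=v$ and $(v,v\cdot s)\in L_s$. If $(v,w)\in L_s$, then $p^v\sim_sp^w$, so $w=v\cdot s$ by \eqref{eq:overlap}. Thus $L_s$ is the graph of $v\mapsto v\cdot s$. The relation $p^v\sim_sp^{v\cdot s}$ now says that $(v\cdot a)\cdot c=(v\cdot s)\cdot b$ whenever $ac=sb$. So we have a right action of $\hat\CG=\CG$ on $L$.

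Let $\pi_k:L\to T^kA$ be the projections. Then $\Phi(v):=(\pi_0(v\cdot g))_{g\in\CG}$ lies in $X_A$, and $\Phi$ is left inverse to the continuous homomorphism $X_A\to L$. We have $\pi_{k+1}(v)=(\pi_k(v\cdot s))_{s\in S}$. By induction $\Phi(v)$ determines every $\pi_k(v)$, so $\Phi$ is injective. Hence $X_A\to L$ is a homeomorphism. It is an isomorphism of $S$-graphs because on both sides the relations are graphs of maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Suppose that $S$ presents $\CG$. Applying powers of $T$ to the chain $A_0\leftarrow\dots\leftarrow A_n\leftarrow TA_0$ of a simplex gives an inverse system $(A_a)_{a\in\Lambda_n^+}$ with maps $\rho_{a,b}:A_b\to A_a$. (For $n=0$ the chain consists of $\eps_{A_0}$.) By \eqref{eq:pointed} it satisfies
\[A_{\tau a}=TA_a,\qquad\rho_{\tau a,\tau b}=T\rho_{a,b},\qquad\rho_{a,\tau a}=\eps_{A_a}.\]
Conversely, such a system gives a simplex with $R_{ij}=\rho_{i,j}$ and $R'_{ij}=\rho_{j,\tau i}$.

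Fix $X$ and a finite $\Delta$-complex $Y$. A marked vertex $A$ gives a null-homotopic family, with $A_i=A$, $R_{ij}=\id$ and $R'_{ij}=\eps_A$ on every simplex. A morphism of families $G\to F$ consists of homomorphisms $G_v\to F_v$, for the vertices $v$ of $Y$, which respect the markings and induce maps of the inverse systems of all simplices. Put $F^{(k)}:=T^kF$ and let $\eps_k$ be the iterate of $\eps$. By \eqref{eq:pointed} and naturality these are a family and a morphism. Pullbacks are formed vertexwise. New vertex sets are always numbered lexicographically.

We check the assumptions of Lemma \ref{lem:criterion}. Let $G\to F$ be a morphism, and write $(G_a)$ and $(F_a)$ for the inverse systems at $y$. If the morphism is invertible, send a simplex $(u,\eta)$ of $P(D_n')$ to $(G_{u(a)})_a$, with the $i$-th graph numbered as in $G$ or as in $F$ according to $\eta(i)$. Lemma \ref{lem:carrier} gives $G\sim F$. For an arbitrary morphism, send a simplex $(u,r)$ of $P(D_n^+)$ to
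\[h_y(u,r):=\bigl(G_{u(a)}\times_{F_{u(a)}}F_{r(a)}\bigr)_{a\in\Lambda_m^+}.\]
Since $T$ preserves pullbacks, the term at $\tau a$ is canonically $T$ of the term at $a$, and the map between them is $\eps$. So this is a marked simplex, and the construction is compatible with faces of $y$ and of $(u,r)$. Lemma \ref{lem:carrier}, applied to $(\id,\id)$ and $(\id,\tau^k)$, gives (i).

Now let $A$ and $B$ be marked finite $S$-graphs. By Lemma \ref{lem:limit} and (C1), the homomorphism $X\to B$ given by the marking factors through a map of vertex sets $T^kA\to B$. Apply (C2) to the inverse sequences $(T^kA)_s$ for $s\in S$. It shows that this map becomes a homomorphism after increasing $k$, that is, after precomposing with an iterate of $\eps$. Also by (C2), any two homomorphisms $T^kA\to B$ respecting the markings become equal after increasing $k$.

Given families $F$ and $G$, choose such homomorphisms $T^kF_v\to G_v$ for all vertices $v$ of $Y$. They form a morphism if two squares commute for each edge of $Y$, one for $R$ and one for $R'$. Each square compares two homomorphisms respecting the markings. By \eqref{eq:pointed} and naturality, increasing $k$ precomposes both with an iterate of $\eps$. So all these finitely many squares commute for large $k$, which is (ii). Given $G\to F$, the composition $T^kF\to G\to F$ equals $\eps_k$ after increasing $k$ once more, which is (iii). Thus $\CW(\CG,S)$ classifies.

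For the converse, suppose that $N:=\ker(\hat\CG\to\CG)$ is non-trivial. The set $S$ embeds in $\hat\CG$, satisfies the same equations $ac=sb$ there, and presents $\hat\CG$. In particular $\CW(\CG,S)=\CW(\hat\CG,S)$. Let $A$ have vertex set $K=\{1,2\}$ and $A_s=K^2$ for $s\neq e$. By the first part, the fundamental group at $A$ is $\Aut(K^{\hat\CG})$. Its natural homomorphism to $\Aut(K^\CG)$ is restriction to the $N$-invariant configurations. Right translation by a non-trivial element of $N$ is a non-trivial element of its kernel. So the complex of simplices marked by $K^\CG$ is not simply connected.
\end{proof}

\begin{rem}
If (M1) is read as a condition on supports, the definition of $\SSE^d$ makes sense over any commutative semiring. The equations of $\CW(\CG,S)$ are finitely checkable, but they are equations between maps. We do not obtain a version of them with other coefficients.
\end{rem}

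\section{Zero Rows and Columns}
\label{sec:deg}

For $d=1$, Theorem \ref{thm:Zd} and Wagoner's theorem show that allowing degenerate $\{0,1\}$-matrices does not change the homotopy type of a component. Lemma \ref{lem:carrier} gives this directly for all non-negative coefficients.

\begin{thm}\label{thm:deg}
Let $Q\subseteq\R_{\geq0}$ contain $0$ and $1$, and let $A$ be a non-degenerate square matrix over $Q$. Then the inclusion $\SSE(Q,A)\to\SSE_{\deg}(Q,A)$ is a homotopy equivalence.
\end{thm}
\begin{proof}
Write an $n$-simplex $y$ of $\SSE_{\deg}(Q,A)$ in the form \eqref{eq:periodic}. By taking products, define $A_{a,b}$ for all $a\leq b$, with $A_{a,a}$ the identity. For $v=(a,b,c)\in D_n$ let $K_v$ be the set of all $j$ such that column $j$ of $A_{a,b}$ and row $j$ of $A_{b,c}$ are non-zero. No vertex in the component of $A$ is nilpotent, so $A_{a,c}\neq0$ and $K_v\neq\emptyset$.

For $v\leq v'=(a',b',c')$ let $B_{v,v'}$ be the submatrix of $A_{b,b'}$ on $K_v\times K_{v'}$. Its entries lie in $Q$ if $v'\leq\tau v$. We claim that $B_{v,v''}=B_{v,v'}B_{v',v''}$ for $v\leq v'\leq v''$. Suppose that
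\[A_{b,b'}(j,j')\,A_{b',b''}(j',j'')>0\quad\text{with }j\in K_v,\ j''\in K_{v''}.\]
Then column $j'$ of $A_{a,b'}=A_{a,a'}A_{a',b'}$ is non-zero, hence so is column $j'$ of $A_{a',b'}$. In the same way row $j'$ of $A_{b',c'}$ is non-zero. So $j'\in K_{v'}$, which proves the claim.

These matrices therefore define maps $h_y:P(D_n)\to\SSE_{\deg}(Q,A)$ as in Lemma \ref{lem:carrier}, with $h_y(\id,\id,\id)=y$. If $y$ lies in $\SSE(Q)$, so does the image of $h_y$. For large $k$, the simplex $h_y(\tau^{-k},\id,\tau^k)$ keeps exactly the symbols lying on a bi-infinite path of positive entries, so it belongs to $\SSE(Q)$.

Hence every finite subcomplex $Y$ of $\SSE_{\deg}(Q,A)$ can be deformed into $\SSE(Q)$, while $Y\cap\SSE(Q)$ stays inside $\SSE(Q)$. It follows that $\SSE(Q)\cap\SSE_{\deg}(Q,A)$ is connected and that all relative homotopy groups vanish. Whitehead's theorem gives the result.
\end{proof}

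\appendix
\section{Cubical Approximation}
\label{sec:approx}

We use simplicial approximation for simplicial sets \cite{Ka}. It says that a continuous map from a finite simplicial complex to the realization of a simplicial set is homotopic to a simplicial map on some iterated barycentric subdivision. Let $Z$ be the digraph from the proof of Theorem \ref{thm:digraph}.

\begin{lem}\label{lem:approx}
Every continuous map $g:\R^n/\Z^n\to\bar P(V)$ is homotopic to $x\mapsto|f|(Nx)$ for some even $N$ and some arrow preserving, $N\Z^n$-invariant map $f:Z^n\to V$.
\end{lem}
\begin{proof}
We may assume that $g$ is simplicial for a finite ordered triangulation $K$ of the torus. In particular $g(p)\to g(q)$ whenever $p\leq q$ are vertices of a common simplex. Choose an even $N$ such that the image of every cube of side $4/N$ lies in the open star of a vertex of $K$. Then rescale the torus to $\R^n/N\Z^n$.

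Put $U(2k)=[2k-1,2k+1]$, $U(2k+1)=[2k-1,2k+3]$, and $U(z)=\prod_iU(z_i)$ for $z\in Z^n$. Let $\Sigma(z)$ be the set of vertices of $K$ whose open star contains the image of $U(z)$. This set is non-empty and spans a simplex. Let $p(z)$ be its least element. If $z\to z'$, then $U(z)\subseteq U(z')$, so $\Sigma(z)\supseteq\Sigma(z')$ and $p(z)\leq p(z')$. Thus $p$ is an order preserving simplicial map, and $f:=g\circ p$ preserves arrows and is $N\Z^n$-invariant.

If $x$ lies in the simplex $(z^0,\dots,z^m)$ of $\bar P(Z^n)$, then $x\in U(z^j)$ for all $j$. So every $p(z^j)$ is a vertex of the smallest simplex of $K$ containing $x$. Straight lines in that simplex give a homotopy from $|p|$ to the identity of the torus. Hence $|f|=g\circ|p|$ is homotopic to $g$.
\end{proof}

\end{document}
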